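# Transversal spanning trees and factors without colour absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, at full strength, of the theorems of Montgomery, Müyesser and Pehova on transversal spanning trees and transversal factors. The proof for trees uses only Hall's theorem and Azuma's inequality. In particular, it reproves the Komlós–Sárközy–Szemerédi theorem for trees of maximum degree $cn/\log n$ rather than assuming it. The proof for factors assigns the colours by the pigeonhole principle and one bipartite matching.

## 1. Introduction

Let $G_1,\dots,G_m$ be graphs on a common vertex set $V$. We call their indices *colours*. An $m$-edge graph on $V$ is a *transversal* if its edges can be matched bijectively to the colours so that the edge of colour $i$ lies in $G_i$.

Let $F$ be a graph with $r$ vertices and $t$ edges. An *$F$-factor* is a set of vertex-disjoint copies of $F$ covering all vertices. Let $\delta_F$ be the least $\delta\ge0$ with the following property: for every $\varepsilon>0$ and every sufficiently large multiple $b$ of $r$, every $b$-vertex graph of minimum degree at least $(\delta+\varepsilon)b$ has an $F$-factor. Put $\delta_F^T=\delta_F$ if $F$ has a bridge, and $\delta^T_F=\max\{\delta_F,1/2\}$ otherwise.

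Montgomery, Müyesser and Pehova [15] proved the following three main results.

**Theorem 1.** *For every $\alpha>0$ there is $c>0$ such that the following holds for large $n$. If $G_1,\dots,G_{n-1}$ are graphs on the same $n$ vertices, each of minimum degree at least $(1/2+\alpha)n$, then every $n$-vertex tree of maximum degree at most $cn/\log n$ has a transversal copy.*

**Theorem 2.** *Fix $F$ and $\varepsilon>0$, and let $n$ be large. If $G_1,\dots,G_{tn}$ are graphs on the same $rn$ vertices, each of minimum degree at least $(\delta_F^T+\varepsilon)rn$, then there is a transversal $F$-factor.*

**Theorem 3.** *Fix $F$ and $\varepsilon>0$, and let $n$ be large. If $G_1,\dots,G_n$ are graphs on the same $rn$ vertices, each of minimum degree at least $(\delta_F+\varepsilon)rn$, then there are vertex-disjoint copies $F_i\subseteq G_i$ of $F$, for $i=1,\dots,n$.*

### Previous proofs

The proofs in [15] follow a five-step scheme. It is built around a *colour absorber*, which is constructed using the theorems of Mader and Menger. For trees, [15] also imports the two main technical theorems of Kathapurkar and Montgomery [10], who extended the Komlós–Sárközy–Szemerédi theorem [12] to digraphs.

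Cheng, Han, Wang and Wang [4] independently proved Theorem 2 for cliques. Lang [13] recovered Theorem 2 from a general theory of hypergraph tilings. Other general methods treat cycle-like structures [8], or use regularity to embed graphs of bounded degree [3, 5]. I know of no proof of Theorem 1 in full other than the original.

### What is new

The contribution is a simpler proof of each of Theorems 1–3. We use no colour absorber, no regularity lemma and no result from [15].

* **Trees.** Every non-root vertex has exactly one parent edge. We can therefore give the colours to the *host vertices* before embedding anything, which removes the colours from the problem in a few lines (Section 2). We solve the remaining uncoloured problem from scratch (Section 3). The key new step is Lemma 5, which embeds a small subtree so that every vertex except its root is uniformly distributed. It takes the place of the guide sets, guide graphs and structural tree decomposition of [10].
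* **Factors.** We split $V$ into blocks of constant size and give each block *all but one* of its colours by pigeonhole. Exactly one colour per block remains, so Hall's theorem finishes the assignment (Section 4).

Several ideas are borrowed, and each is proved here in the form needed. Ferber, Han and Mao [7] used a random bijection between colours and vertices to find Hamilton cycles. The vertex switching that ends Section 3 comes from [1, 2, 10]. Redistributing the bad blocks of a random partition is an idea of Kelly, Müyesser and Pokrovskiy [11]. Pigeonholing on small blocks appears in [15], and our Lemma 6 is a variant of [15, Lemma 5.7].

### Standard tools

Logarithms are natural. We use only the following facts.

**(Hall)** A bipartite graph with two classes of size $N$ and minimum degree at least $N/2$ has a perfect matching.

**(Azuma)** [9, 14] Let a random process reveal $Y_1,Y_2,\dots,Y_q$. Suppose that, given any history before step $i$, the variable $Y_i$ lies in an interval of length $\ell_i$ and has mean at least $\mu_i$, where $\ell_i,\mu_i$ are constants. Then, for $\lambda>0$,
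$$\mathbb P\Big(\sum Y_i\le\sum\mu_i-\lambda\Big)\le\exp\Big(-2\lambda^2\Big/\sum\ell_i^2\Big).$$
It has two standard consequences [9, 14].

* **(Permutations)** Let $f$ be a function of a uniformly random bijection between two $m$-sets. If swapping two values changes $f$ by at most $2$, then $\mathbb P(|f-\mathbb Ef|\ge\lambda)\le2e^{-\lambda^2/(8m)}$.
* **(Sampling)** If $Y$ is hypergeometric with sample size at most $b$, then $\mathbb P(Y\le \mathbb EY-\lambda)\le e^{-2\lambda^2/b}$.

**(Erdős)** [6] Fix $\ell,r\in\mathbb N$ and $\gamma>0$. If $b$ is large, then any set of at least $\gamma b^\ell$ $\ell$-tuples from a $b$-set contains a product $A_1\times\dots\times A_\ell$ of pairwise disjoint $r$-sets. This is needed only for Theorem 2.

## 2. Trees: removing the colours

Digraphs have no loops, but may contain both $u\to w$ and $w\to u$. An *embedding* of a rooted tree in a digraph is an injection $\varphi$ with $\varphi(x)\to\varphi(y)$ whenever $x$ is the parent of $y$.

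**Theorem 4.** *For every $\alpha>0$ there is $c>0$ such that the following holds for large $n$. Let $D$ be an $n$-vertex digraph with all in- and out-degrees at least $(1/2+3\alpha)n$, and let $v\in V(D)$. Then every $n$-vertex rooted tree $T$ of maximum degree at most $cn/\log n$ embeds in $D$ with its root at $v$.*

Apart from the prescribed root, this is a special case of the main theorem of [10]. We prove it independently in Section 3.

**Proof of Theorem 1.** Fix $v\in V$ and a uniformly random bijection $\pi:V\setminus\{v\}\to[n-1]$. Define a digraph $D$ on $V$ as follows. For $w\ne v$, put $u\to w$ exactly when $uw\in G_{\pi(w)}$. Also put $u\to v$ for all $u\neq v$.

All in-degrees are at least $(1/2+\alpha)n$. The expected out-degree of a vertex $u$ is at least
$$\frac1{n-1}\sum_{i=1}^{n-1}|N_{G_i}(u)\setminus\{v\}|\ge(1/2+\alpha)n-1.$$
Swapping two values of $\pi$ changes this out-degree by at most $2$. By (Permutations) and a union bound, some $\pi$ makes all out-degrees at least $(1/2+\alpha/2)n$.

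Root the tree anywhere. By Theorem 4, applied with $\alpha/6$, it embeds in $D$ with its root at $v$. Every $w\ne v$ is entered by exactly one tree edge, and that edge lies in $G_{\pi(w)}$. So the copy is a transversal. ∎

## 3. Trees: proof of Theorem 4

A *neighbourhood* means one of the $2n$ sets $N^+(u)$, $N^-(u)$ with $u\in V(D)$. Write $d(S,U)=|S\cap U|/|U|$. Call a nonempty set $U$ *rich* if $d(S,U)\ge1/2+\alpha$ for every neighbourhood $S$.

We will embed $T$ in small pieces while keeping the set of unused vertices rich. The next lemma lets each piece take, on average, little more than its fair share of every neighbourhood. Put $h=\lceil\alpha^{-1}\log n\rceil$.

**Lemma 5.** *Let $U$ be rich, let $a\in V(D)$, and let $R$ be a rooted tree with $s\le\alpha|U|/(2h)$ vertices. There is a random embedding $\psi$ of $R$ in $D[U]$, always sending the root into $N^+(a)$, such that*
$$\mathbb E|\psi(R)\cap S|\le s\,d(S,U)+2\qquad\text{for every }S\subseteq V(D).$$

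**Proof.** Every vertex of $U$ has at least $2\alpha|U|$ in-neighbours in $N^+(a)\cap U$. Sample $h$ vertices from $N^+(a)\cap U$ uniformly and independently. Since $n(1-2\alpha)^h<1$, some outcome gives a set $Z\subseteq N^+(a)\cap U$ with $|Z|\le h$ that contains an in-neighbour of every vertex of $U$.

Let $W=U\setminus Z$. Every neighbourhood $S$ satisfies
$$|S\cap W|\ge(1/2+\alpha)|U|-h\ge|W|/2+hs.\tag{1}$$
Partition $W$ into sets $W_z\subseteq N^+(z)$, for $z\in Z$, each of size at least $s$. To do this, first give each $z$ its own $s$ out-neighbours greedily, using (1). Then assign each remaining vertex to one of its in-neighbours in $Z$. Let $\sigma$ be a permutation of $W$ whose cycles are the sets $W_z$.

We construct embeddings $\psi_w$ of $R$, one for each $w\in W$, such that
$$w\mapsto\psi_w(x)\text{ is a permutation of }W\text{ for every non-root vertex }x.\tag{2}$$
For $w\in W_z$, let $\psi_w$ send the root to $z$ and the $j$th child of the root to $\sigma^j(w)$. These children go to distinct out-neighbours of $z$, and they satisfy (2).

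We add the other vertices one at a time, parents first, as one adds rows to a Latin rectangle. To add $y$ with parent $x$, form a bipartite graph on two copies of $W$. Join $w$ to $u$ if $\psi_w(x)\to u$ and $\psi_w$ has not yet used $u$.

By (1), each $w$ has degree at least $|W|/2$. For each $u$, (1) and (2) give at least $|W|/2+hs$ indices $w$ with $\psi_w(x)\to u$. By (2), at most $s$ of the embeddings have used $u$. So $u$ also has degree at least $|W|/2$. By (Hall) there is a perfect matching, and we let $\psi_w(y)$ be the partner of $w$. This preserves (2).

Finally, let $\psi=\psi_w$ for a uniformly random $w\in W$. By (2), each non-root vertex is uniform on $W$. Since $d(S,W)\le d(S,U)+h/|U|$ and $sh\le|U|$,
$$\mathbb E|\psi(R)\cap S|\le1+s\,d(S,W)\le s\,d(S,U)+2.\qquad∎$$

**Proof of Theorem 4.** We may assume $\alpha<1/6$. Set
$$\varepsilon=\frac{\alpha^4}{40},\qquad K=\Big\lceil\frac4{\alpha\varepsilon}\Big\rceil,\qquad c=\frac{\alpha^2\varepsilon^2}{6K},\qquad\Delta=\frac{cn}{\log n}.$$

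Cut $T$ into *pieces* as follows. While at least $K$ vertices remain, take a deepest vertex with at least $K$ remaining descendants, counting itself. Remove those descendants as one piece. Any vertices left at the end form a final piece.

List the pieces in reverse order of removal as $R_1,R_2,\dots$. Each is a subtree with at most $K\Delta=o(n)$ vertices. The piece $R_1$ contains the root of $T$. There are at most $n/K$ other pieces, and the root of each has its parent in an earlier piece. Also,
$$\sum_i|R_i|^2\le K\Delta n=\frac{\alpha^2\varepsilon^2n^2}{6\log n}.\tag{3}$$
We build the embedding $\varphi$ in three steps.

**Step 1: a random greedy start.** Choose $p$ so that the subtree $T'$ spanned by $R_1,\dots,R_p$ has between $\alpha n/2$ and $\alpha n$ vertices. Send the root to $v$. Embed the rest of $T'$ piece by piece, parents first, sending each vertex to a uniformly random unused out-neighbour of its parent's image.

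Any two neighbourhoods share at least $6\alpha n$ vertices, and at most $\alpha n$ vertices are used. So, whatever the history, each new vertex lands in any given neighbourhood with probability at least $\alpha$.

At least half the vertices of the tree $T'$ have degree at most $2$ in $T'$. From these, discard the root of $T$, its neighbours, and the ends of all edges of $T$ joining different pieces. Call the remaining vertices *flexible*. Their number is at least
$$\alpha n/4-(\Delta+1)-2n/K\ge\alpha n/5.$$
In $T$, a flexible vertex has a parent and at most one child. These lie in its own piece and are not the root of $T$.

For $a,u\in V(D)$, call a flexible vertex $z$ an *$(a,u)$-switch* if

* $\varphi(z)\in N^+(a)$,
* the parent of $z$ is mapped into $N^-(u)$, and
* the child of $z$, if there is one, is mapped into $N^+(u)$.

Thus $z$ can be moved to $u$, freeing an out-neighbour of $a$.

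Given the embedding of the earlier pieces, each flexible vertex of $R_i$ becomes an $(a,u)$-switch with probability at least $\alpha^3$. Apply (Azuma) to the numbers of $(a,u)$-switches in $R_1,\dots,R_p$, with $\ell_i=|R_i|$ and $\sum\mu_i\ge\alpha^4n/5=8\varepsilon n$. By (3), the probability of having at most $7\varepsilon n$ such switches is at most $n^{-3}$. We may therefore fix an outcome in which every pair $(a,u)$ has more than $7\varepsilon n$ switches.

**Step 2: almost all of the tree.** Let $U_i$ denote the set of unused vertices once $R_1,\dots,R_i$ are embedded. Its size does not depend on the embedding. Choose $q>p$ with $\varepsilon n\le|U_q|\le2\varepsilon n$. Every neighbourhood $S$ has $d(S,U_p)\ge1/2+2\alpha$.

For $i=p+1,\dots,q$, abort if $U_{i-1}$ is not rich. Otherwise embed $R_i$ in $U_{i-1}$ by Lemma 5, taking $a$ to be the image of the parent of the root of $R_i$. The lemma applies because $2h|R_i|\le4Kcn/\alpha\le\alpha\varepsilon n$.

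Fix a neighbourhood $S$. If $R_i$ gets embedded, put
$$Y_i=d(S,U_i)-d(S,U_{i-1})=\frac{|R_i|\,d(S,U_{i-1})-|\varphi(R_i)\cap S|}{|U_i|},$$
and otherwise put $Y_i=0$. Given the history, $Y_i$ lies in an interval of length $|R_i|/(\varepsilon n)$. By Lemma 5, its mean is at least $-2/(\varepsilon n)$. There are at most $n/K$ steps, so these lower bounds sum to at least $-2/(\varepsilon K)\ge-\alpha/2$. By (Azuma) and (3),
$$\mathbb P\Big(\sum Y_i\le-\alpha\Big)\le\exp\Big(-\frac{\alpha^2\varepsilon^2n^2}{2\sum|R_i|^2}\Big)\le n^{-3}.$$
If we abort, then $\sum Y_i<-\alpha$ for one of the $2n$ neighbourhoods. Hence some outcome embeds all of $R_1,\dots,R_q$.

**Step 3: the last vertices.** At most $2\varepsilon n$ vertices of $T$ remain, and we add them one at a time, parents first. To add $y$ with parent $x$, take an unused vertex $u$ and a $(\varphi(x),u)$-switch $z$. Move $z$ to $u$, and put $y$ at the old image of $z$. By the definition of a switch, this is again an embedding.

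The move can affect whether a vertex is a switch only if that vertex is $z$ or one of its at most two neighbours. So each pair $(a,u)$ loses at most $6\varepsilon n$ switches in total, and a switch is always available. The root is not flexible, so it stays at $v$. ∎

## 4. Factors: proof of Theorems 2 and 3

Both theorems are trivial if $F$ has no edges, so assume $t\ge1$. We prove them together, with the following conventions.

* For Theorem 2, a *unit* is an edge, $s=t$, and $\delta=\delta_F^T$.
* For Theorem 3, a *unit* is a copy of $F$, $s=1$, and $\delta=\delta_F$.

There are $sn$ colours and $|V|=rn$. We need an $F$-factor and a bijection from its units to the colours such that each unit lies in the graph of its colour.

After halving $\varepsilon$, every $G_i$ has minimum degree at least $(\delta+2\varepsilon)|V|$. Call a $b$-vertex graph *dense* if its minimum degree is at least $(\delta+\varepsilon)b$. A colour $i$ is *good* for $B\subseteq V$ if $G_i[B]$ is dense, and *bad* for $B$ otherwise.

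**Lemma 6.** *Let $b$ be a large multiple of $r$, and let $G,G'$ be dense graphs on the same $b$ vertices. Then there is an $F$-factor with one unit in $G'$ and all other units in $G$.*

**Proof.** It suffices to find one copy of $F$ with one unit in $G'$ and its other units in $G$. Indeed, deleting its vertices from $G$ leaves minimum degree at least $(\delta_F+\varepsilon/2)(b-r)$, so the rest of $G$ has an $F$-factor.

For Theorem 3, take any copy of $F$ in $G'$; one exists by the definition of $\delta_F$. For Theorem 2, let $\chi\geq2$ be the chromatic number of $F$. Balanced complete $(\chi-1)$-partite graphs contain no copy of $F$, so $\delta\ge\delta_F\ge1-1/(\chi-1)$.

*Case $\delta\ge1/2$.* The graph $G\cap G'$ has minimum degree at least $\varepsilon b$. Also, any $\chi-1$ or fewer vertices have at least $\varepsilon b$ common neighbours in $G$. So at least $\varepsilon^{\chi-1}b^\chi$ tuples $(v_1,\dots,v_\chi)$ form a clique in $G$ with $v_1v_2\in G'$. By (Erdős), $G$ contains a complete $\chi$-partite graph with parts of size $r$ whose first two parts are also completely joined in $G'$. Embed $F$ in it with some edge between these two parts.

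*Case $\delta<1/2$.* Now $\chi=2$ and $F$ has a bridge $xy$. At least $\varepsilon^3b^4$ tuples $(v_1,\dots,v_4)$ satisfy $v_1v_2,v_3v_4\in G$ and $v_2v_3\in G'$. Let $A_1\times\dots\times A_4$ be given by (Erdős). Embed the component of $F-xy$ containing $x$ between $A_1$ and $A_2$, with $x$ in $A_2$. Embed the rest of $F-xy$ between $A_3$ and $A_4$, with $y$ in $A_3$. Then $xy$ lies in $G'$ and all other edges lie in $G$. ∎

**Lemma 7.** *Let $k$ be a large constant, and let $n$ be large in terms of $k$. For some $N$, the set $V$ has a partition into $N$ blocks, each of size $rk$ or $r(k+1)$, such that every block has at most $N/2$ bad colours and every colour is bad for at most $N/2$ blocks.*

**Proof.** Let $b=rk$ and $M=\lfloor n/k\rfloor$. Order $V$ uniformly at random, and let $B_1,\dots,B_M$ be consecutive disjoint intervals of length $b$.

Fix a colour $i$ and a set $X$ of at most $r$ vertices. If $i$ is bad for $B_j\cup X$, then some vertex of $B_j\cup X$ has fewer than $(\delta+\varepsilon)(b+r)$ $G_i$-neighbours in $B_j$. Consider a vertex of $X$, or condition on the vertex in a given position of $B_j$. Its number of neighbours in $B_j$ is hypergeometric with mean at least $(\delta+2\varepsilon)(b-1)$. As $k$ is large, (Sampling) gives
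$$\mathbb P(i\text{ is bad for }B_j\cup X)\le(b+r)e^{-\varepsilon^2b/2}\le\frac1{2k^3}.$$

Swapping two vertices affects at most two intervals, and there are only $O(n^{r+1})$ pairs $(i,X)$. By (Permutations) and a union bound, we can fix an order such that, for all these pairs,
$$i\text{ is bad for }B_j\cup X\text{ for at most }M/k^3\text{ indices }j.\tag{4}$$

Say that $B_j$ *rejects* $X$ if more than $M/4$ colours are bad for $B_j\cup X$. By (4) and double counting, the number of intervals rejecting a given $X$ is at most
$$\frac{sn\cdot M/k^3}{M/4}=\frac{4sn}{k^3}\le\frac M{10k}.$$

Keep as blocks the $N\ge0.9M$ intervals that do not reject $\emptyset$. The number of vertices outside these blocks is a multiple of $r$. Split them into $r$-sets, of which there are at most $M/10+k\le M/8$. Add each $r$-set to a different block that does not reject it. This can be done greedily, because $N>M/(10k)+M/8$.

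Every block now has at most $M/4\le N/2$ bad colours. By (4) with $X=\emptyset$, every colour is bad for at most $M/k^3+M/8\le N/2$ blocks. ∎

**Proof of Theorems 2 and 3.** Fix $k$ large enough for Lemmas 6 and 7, and take the blocks $B_1,\dots,B_N$ from Lemma 7. Note that $N\ge n/(k+1)$. An $F$-factor on $B_j$ has $m_j=s|B_j|/r$ units, and $\sum_jm_j=sn$.

For $j=1,\dots,N$ in turn, give $B_j$ a set of $m_j-1$ unused colours that are good for $B_j$ and *all induce the same graph on $B_j$*. To see that this is possible, note that we hand out only $sn-N$ colours in total. So at least $N$ colours are always unused, and at least $N/2$ of these are good for $B_j$. Both $m_j$ and the number of graphs on $B_j$ are bounded independently of $n$. The pigeonhole principle therefore supplies the required colours.

Exactly $N$ colours remain. Join each of them to the blocks for which it is good. By Lemma 7, this bipartite graph has minimum degree at least $N/2$. So (Hall) gives each block one more good colour, and every colour is now assigned exactly once.

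In each block $B_j$, apply Lemma 6 with $G$ the graph induced by its first $m_j-1$ colours and $G'$ the graph induced by its last colour. Give the last colour to the distinguished unit. Give the other $m_j-1$ colours to the other units in any order. The union of these factors is the required $F$-factor. ∎
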